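\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\flow}{\mathcal{P}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\Chains}{\textsc{Chains}}

\title{A short proof of undirected flow-augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{flow-augmentation} theorem of Kim, Kratsch, Pilipczuk and Wahlstr\"om adds random edges to an undirected multigraph, in time $k^{\Oh(1)}(|V|+|E|)$, so that any fixed minimal $(s,t)$-cut of size at most $k$ becomes a minimum cut with probability $2^{-\Oh(k\log k)}$. We give a short, self-contained proof of the full theorem, including eligible cuts and the witnessing flow.

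The proof uses one recursive procedure, which adds no edges and only sorts some of the existing ones into $k$ sequences. Its analysis rests on the identity $k_1!\,k_2!\binom{k_1+k_2}{k_1}=(k_1+k_2)!$. We obtain success probability $(k!)^{-22}$ and running time $\Oh(k^3(|V|+|E|))$, and the eligibility assumption turns out to be unnecessary.
\end{abstract}

\section{Introduction}

Graph separation problems have given parameterized complexity several of its main tools, among them important separators~\cite{Marx06}, treewidth reduction~\cite{MOR13} and randomized contractions~\cite{CCHPP16}. A more recent one is \emph{flow-augmentation}, due to Kim, Kratsch, Pilipczuk and Wahlstr\"om, which turns an unknown small cut into a minimum cut by adding random edges. It comes in an undirected version~\cite{KKPW2} and a directed one~\cite{KKPW1}. The technique has led to algorithms for weighted cut problems~\cite{KMPSW}, a dichotomy for Boolean constraint satisfaction~\cite{KKPW3}, and fault-tolerant strong connectivity oracles~\cite{ASW26}.

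The undirected version has the stronger guarantees. It runs in linear time for fixed $k$ and succeeds with probability $2^{-\Oh(k\log k)}$, against polynomial time and $2^{-\Oh(k^4\log k)}$ for directed graphs. We know of no proof of these guarantees other than the original one, which is long. This paper gives a short one.

For an $(s,t)$-cut $Z$ in a graph $G$, let $Z_{s,t}$ be the set of edges that join the component of $s$ in $G-Z$ to the component of $t$. In the terminology of~\cite{KKPW2}, $Z$ is \emph{special} if $Z_{s,t}$ separates $s$ from $t$ on its own. It is \emph{eligible} if it is special and none of its edges has both ends in one component of $G-Z$. We prove the following.

\begin{theorem}\label{thm:main}
There is a randomized algorithm with the following properties. Its input is an undirected multigraph $G=(V,E)$, distinct vertices $s,t$, and integers $k\ge1$ and $0\le\lambda^*\le k$. In time $\Oh(k^3(|V|+|E|))$ it returns a multiset $A$ of new edges and a family $\widehat\flow$ of $\lambda^*$ edge-disjoint $(s,t)$-paths in $G+A$. For every $(s,t)$-cut $Z$ of $G$ with $|Z|\le k$ and $|Z_{s,t}|=\lambda^*$, with probability at least $(k!)^{-22}$ both of the following hold:
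\begin{enumerate}[(i)]
\item the ends of each edge of $A$ are connected in $G-Z$;
\item each path of $\widehat\flow$ has exactly one edge in $Z$, and these edges form the set $Z_{s,t}$.
\end{enumerate}
\end{theorem}

The paths show that $G+A$ always has an $(s,t)$-flow of value $\lambda^*$. If $Z$ is special and the run succeeds, then by (i) the set $Z_{s,t}$ is still an $(s,t)$-cut in $G+A$. By (ii) it is then a minimum cut, and $\widehat\flow$ is a maximum flow. Thus Theorem~\ref{thm:main} contains the main theorem of~\cite{KKPW2}, which is the case of eligible $Z$ with $|Z|=k$. (For $k=0$ the empty output suffices.) We have not optimized the constant $22$.

The proof is simpler than that of~\cite{KKPW2} in three respects.
\begin{itemize}
\item \emph{The recursion adds no edges.} The original proof carries an augmenting set and a flow through three mutually recursive procedures, and it checks that eligibility and compatibility survive each call. Here one procedure returns $k$ sequences of edges, some of which may be useless. The new edges are added once, at the end. As nothing is assumed about $Z$, one short lemma justifies every recursive call.
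\item \emph{All pieces are connected.} We decompose the graph by sweeping along a single flow path. This removes the distinction between connected and disconnected bundles, and with it the separate recursion on components.
\item \emph{There are no entropy estimates.} The original proof guesses one of nine types for each edge of a minimum cut. It pays for this with an entropy bound, a potential that mixes $k\log k$ with the flow deficit, and an analytic inequality proved in an appendix. Here dividing the budget as $k=k_1+k_2$ costs a factor $\binom{k}{k_1}^{\Oh(1)}$, and these factors telescope.
\end{itemize}

The overall plan is that of~\cite{KKPW2}: take nested minimum cuts, note that $Z$ affects only $\Oh(k)$ of the pieces between them, isolate the relevant stretch at random, and either raise the flow or guess how $Z$ divides one of the cuts. Recursion between consecutive minimum cuts goes back to Marx, O'Sullivan and Razgon~\cite{MOR13}. The description of minimum cuts by closed sets is due to Picard and Queyranne~\cite{PQ80}. The vertices at which our sweep stops are a special case of the \emph{leaders} of~\cite{KKPW1}, and the selection of tiles below is an instance of random separation~\cite{CCC06}. We use no result of these papers, only the max-flow min-cut theorem and the Ford--Fulkerson algorithm.

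A minimal cut satisfies $Z_{s,t}=Z$. Choosing $\lambda^*\in\{0,\dots,k\}$ uniformly at random therefore gives the most familiar form of the theorem.

\begin{corollary}
In time $\Oh(k^3(|V|+|E|))$ one can sample a multiset $A$ of edges such that each minimal $(s,t)$-cut of $G$ of size at most $k$ is a minimum $(s,t)$-cut of $G+A$ with probability at least $(k!)^{-22}/(k+1)$.
\end{corollary}

\section{Preliminaries}

Graphs are finite and undirected. Parallel edges are allowed, and every edge keeps its identity when vertices are merged. For a vertex set $R$, we write $\delta(R)$ for the set of edges with exactly one end in $R$, and $N[R]$ for $R$ together with its neighbours. We call $R$ \emph{connected} if $G[R]$ is. We put $[j]=\{1,\dots,j\}$ and assume that a uniform element of $[j]$ can be drawn in constant time.

A \emph{flow} is a family of edge-disjoint paths directed from $s$ to $t$. Fix a maximum flow $\flow$, with $\lambda$ paths. In the \emph{residual graph}, an edge on a path of $\flow$ becomes one arc, directed against the path, and every other edge becomes two opposite arcs. A vertex set is \emph{closed} if no residual arc leaves it.

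\begin{proposition}\label{prop:closed}
\begin{enumerate}[(a)]
\item If $R$ is closed, then each path of $\flow$ meets $R$ in an initial segment, and each edge of $\delta(R)$ lies on a path of $\flow$. In particular, $|\delta(R)|\le\lambda$.
\item A minimum $(s,t)$-cut has exactly one edge on each path of $\flow$, and it equals $\delta(R)$ for a closed set $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) restates the definition. A minimum cut $C$ has $\lambda$ edges and meets all $\lambda$ paths, so it consists of one edge from each. Let $R$ be the component of $s$ in $G-C$, so that $\delta(R)\subseteq C$. Each path leaves $R$ through its edge of $C$ and cannot return. Hence $\delta(R)=C$ and $R$ is closed.
\end{proof}

\section{Undirected flow-augmentation}

\paragraph{Instances, sides, and chains.}
An \emph{instance} is a triple $\inst=(G,X,Y)$ with $X,Y\subseteq V(G)$. A \emph{cut} of $\inst$ is an edge set $Z$ such that $G-Z$ has no path from $X$ to $Y$. Let $\lambda(\inst)$ be the least size of a cut, with $\lambda(\inst)=\infty$ if $X\cap Y\neq\emptyset$.

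The \emph{sides} of a cut $Z$ are the sets $S$ and $T$ of vertices reachable in $G-Z$ from $X$ and from $Y$, respectively. They are disjoint, and some vertices may lie in neither. An edge between $S$ and $T$ is \emph{crossing}; it necessarily belongs to $Z$. An \emph{$S$-edge} is an edge outside $Z$ with both ends in $S$, and \emph{$T$-edges} are defined likewise.

\begin{definition}[chain, list]
A \emph{chain} is a possibly empty sequence of oriented edges; consecutive edges need not share a vertex. It is \emph{good} for $Z$ if it consists of zero or more $S$-edges, then one crossing edge oriented from $S$ to $T$, then zero or more $T$-edges. A \emph{$k$-list} is a tuple of $k$ chains in which no edge occurs twice. It \emph{covers} $Z$ if every crossing edge lies on a good chain.
\end{definition}

A list that covers $Z$ may also contain chains that are not good. The \emph{concatenation} of a sequence of edge-disjoint $k$-lists is the $k$-list whose $j$-th chain is the concatenation of their $j$-th chains. For the empty sequence it consists of $k$ empty chains.

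These notions pass to subgraphs. If $G$ has terminals $s$ and $t$, a \emph{port} of a subgraph $H$ is a vertex of $H$ that is a terminal or is incident with an edge outside $H$.

\begin{lemma}\label{lem:restrict}
Let $Z$ be a cut of $(G,\{s\},\{t\})$ with sides $S,T$, and let $H$ be a subgraph of $G$. Suppose that $X\subseteq S\cap V(H)$ and $Y\subseteq T\cap V(H)$, and that $X\cup Y$ contains every port of $H$ that lies in $S\cup T$. Then $Z\cap E(H)$ is a cut of $(H,X,Y)$ with sides $S\cap V(H)$ and $T\cap V(H)$. Hence the two instances have the same crossing edges and good chains within $H$.
\end{lemma}

\begin{proof}
Every vertex reachable from $X$ in $H-Z$ lies in $S$. Conversely, from $v\in S\cap V(H)$ follow a path to $s$ in $G-Z$. It stays in $H$ until it first reaches a port. This port lies in $S$, hence in $X$. The same argument applies to $T$.
\end{proof}

\paragraph{Results.}
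Theorem~\ref{thm:main} will follow from the next statement by filling the gaps in the chains with new edges.

\begin{theorem}\label{thm:chains}
Given an instance $(G,X,Y)$ and $k\ge1$, one can sample a $k$-list in time $\Oh(k^3(|V(G)|+|E(G)|))$ such that each cut of size at most $k$ is covered with probability at least $(k!)^{-21}$.
\end{theorem}

\subsection{Blocks and windows}\label{sec:blocks}

In this subsection $G=(V,E)$ is connected, $s\neq t$, and $\flow$ is a maximum flow with $\lambda\ge1$ paths.

\begin{lemma}\label{lem:blocks}
Given $\flow$, one can in linear time partition $V$ into possibly empty \emph{blocks} $V_1,\dots,V_{2q}$ with the following properties. Here $R_i=V_1\cup\dots\cup V_i$, and the nonempty sets $W_h=V_{2h-1}\cup V_{2h}$ are called \emph{windows}.
\begin{enumerate}[(a)]
\item Every $R_i$ is closed, $V_1=\emptyset$, $s\in V_2$, and $t\in V_{2q}$.
\item Every nonempty union of consecutive blocks is connected.
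\item The ends of each edge lie in the same window or in consecutive windows.
\item No minimum $(s,t)$-cut is contained in $E(G[V_i])$ for any $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=x_0,x_1,\dots,x_r=t$ be the vertices of one path $P\in\flow$. Let $D_j$ be the set of vertices reachable from $x_j$ in the residual graph, and put $D_{-1}=\emptyset$. These sets are closed, and $D_{j-1}\subseteq D_j$. From $t$ one reaches every vertex on a flow path, and from these, along unused edges, every other vertex. So $D_r=V$, and $t\notin D_j$ whenever $D_j\neq V$. For $i<j$ the set $D_j\setminus D_i$ is empty or connected, because a residual path from $x_j$ to a vertex outside $D_i$ cannot visit the closed set $D_i$.

Start with $R=\emptyset$. While $R\ne V$, take the least $j$ with $N[R]\cup\{s\}\subseteq D_j$, append the two blocks
\[
D_{j-1}\setminus R\qquad\text{and}\qquad D_j\setminus D_{j-1},
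\]
and replace $R$ by $D_j$. Since $G$ is connected, each round has $R\subseteq D_{j-1}\subsetneq D_j$, and the first round has $j=0$. Properties (a) and (b) follow from the previous paragraph, and (c) follows from $N[R]\subseteq D_j$.

For (d), first consider a nonempty block $D_{j-1}\setminus R$. By the choice of $j$, some edge joins $R$ to $V\setminus D_{j-1}$. By Proposition~\ref{prop:closed}(a), this edge lies on a flow path that avoids the block, and every cut has an edge on that path. Now consider a block $D_j\setminus D_{j-1}$ and a minimum cut. Write the cut as $\delta(R')$ with $R'$ closed, and let $x_ax_{a+1}$ be its edge on $P$. Then $D_a\subseteq R'$ and $x_{a+1}\notin R'$, so this edge belongs to $\delta(D_a)$. It is not inside the block, which is either contained in $D_a$ or disjoint from it.

One graph search, resumed in turn from $x_0,x_1,\dots$, labels each vertex with the least $j$ for which it lies in $D_j$. After the first round, the next value of $j$ is the largest label of a neighbour of the latest window. This takes linear time overall.
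\end{proof}

\paragraph{Subinstances and splits.}
Let $U$ be a union of consecutive blocks. Let $X_U$ consist of the vertices of $U$ that equal $s$ or have a neighbour in a block before $U$. Define $Y_U$ symmetrically, using $t$ and the blocks after $U$, and put $\inst_U=(G[U],X_U,Y_U)$. The ports of $G[U]$ are the vertices of $X_U\cup Y_U$. By Proposition~\ref{prop:closed}(a), a flow path that meets $U$ does so in a subpath from $X_U$ to $Y_U$.

Each block $V_i$ of $U$ gives two \emph{splits} of $U$, which are partitions $(F_1,F_2)$ of $E(G[U])$. In both, $F_1$ gets the edges with two ends in $R_i$ and $F_2$ gets those with none. The edges of $G[U]$ in $\delta(R_i)$ all go to $F_2$ in the first split, and all go to $F_1$ in the second. The \emph{boundary} $B$ of a split is the set of vertices incident with both $F_1$ and $F_2$. Let $G_j$ be the graph formed by the edges of $F_j$, their ends, and $X_U\cup Y_U$. All its ports lie in $X_U\cup Y_U\cup B$.

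\begin{lemma}\label{lem:boundary}
Let $Z$ be an $(s,t)$-cut whose sides satisfy $X_U\subseteq S$ and $Y_U\subseteq T$. For every split $(F_1,F_2)$ of $U$, with boundary $B$,
\[
|B|\le\lambda,\qquad |B\setminus S|\le|Z\cap F_1|,\qquad |B\setminus T|\le|Z\cap F_2|.
\]
\end{lemma}

\begin{proof}
Each $v\in B$ is an end of an edge of $\delta(R_i)$, and this edge lies on a flow path $P_v$. For the first split $v$ is the last vertex of $P_v$ in $R_i$, and for the second it is the first vertex of $P_v$ outside $R_i$. So the paths $P_v$ are distinct. Moreover, $P_v$ contains a subpath from $X_U$ to $v$ within $F_1$ and a subpath from $v$ to $Y_U$ within $F_2$. The former contains an edge of $Z$ if $v\notin S$, and the latter does if $v\notin T$.
\end{proof}

\subsection{The algorithm}

If $Z$ lies inside one block, then recursing on that block raises the flow. Otherwise, a short run of windows contains all crossing edges and can be split into two parts with fewer than $k$ edges of $Z$ each. The algorithm does not know where this happens, so it acts all along the sequence at once. This is harmless, because the parts that $Z$ does not touch can only put $S$-edges at the front of a chain or $T$-edges at its back.

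\medskip
\noindent\textbf{Algorithm} $\Chains(\inst,k)$, where $\inst=(G,X,Y)$ and $k\geq 1$.
\begin{enumerate}
\item\label{step:base} Let $\lambda=\lambda(\inst)$. If $\lambda=0$ or $\lambda>k$, return $k$ empty chains. Otherwise merge $X$ into one vertex $s$ and $Y$ into one vertex $t$, delete loops and all components that avoid $s$, and compute a maximum flow. If $\lambda=k$, return its paths.
\item\label{step:blocks} Compute the blocks and windows. Go to Step~\ref{step:descend} with probability $\lambda/(\lambda+1)$, and to Step~\ref{step:divide} otherwise.
\item\label{step:descend} Return the concatenation, in increasing order of $i$, of the lists $\Chains(\inst_{V_i},k)$ over all blocks with $\lambda(\inst_{V_i})>\lambda$.
\item\label{step:divide} Choose $\ell\in[2k]$ and then $a\in[\ell]$ uniformly. Break the sequence of windows after every $W_h$ with $h\equiv a\pmod\ell$, and call the union of each piece a \emph{tile}. Select each tile independently with probability $1/(2k)$. For each selected tile $U$:
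\begin{enumerate}
\item Choose uniformly one of the at most $4\ell$ splits of $U$, with graphs $G_1,G_2$ and boundary $B$. Choose $k_1\in[k-1]$ uniformly and put $k_2=k-k_1$.
\item Choose $B_s,B_t\subseteq B$ independently. For each, draw a uniform size from $\{0,\dots,|B|\}$ and then a uniform subset of that size.
\item For $j=1,2$, call $\Chains((G_j,\,X_U\cup B_s,\,Y_U\cup B_t),\,k_j)$. Let $L_U$ consist of the $k_1+k_2$ chains returned.
\end{enumerate}
Return the concatenation of the lists $L_U$ in the order of the tiles.
\end{enumerate}

Each recursive call has a smaller $k$, or the same $k$ and a larger $\lambda$, so the algorithm terminates. The subinstances of a call are edge-disjoint, so the output is always a $k$-list.

\subsection{Success probability}

\begin{lemma}\label{lem:prob}
Let $Z$ be a cut of $\inst$ with $|Z|\le k$, and let $\lambda=\lambda(\inst)$. Then $\Chains(\inst,k)$ covers $Z$ with probability at least
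\[
\frac{\max(\lambda,1)}{k}\,(k!)^{-20}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$ and, for fixed $k$, downward induction on $\lambda\le k$. If there is no crossing edge, every list covers $Z$. So assume that there is one; then $\lambda\ge1$. The simplifications in Step~\ref{step:base} preserve the crossing edges, and a chain that is good after them was good before. We may therefore assume that $G=(V,E)$ is connected, $X=\{s\}$ and $Y=\{t\}$.

If $\lambda=k$, then $Z$ consists of one edge from each flow path. All these paths are good chains, so they cover $Z$. From now on $1\le\lambda<k$.

\medskip\noindent
\textbf{Case 1: $Z\subseteq E(G[U])$ for some block $U=V_i$.}
The set $R_{i-1}$ is empty, or it is connected and contains $s$. No edge of $Z$ is incident with it, so $N[R_{i-1}]\subseteq S$. Symmetrically, $N[V\setminus R_i]\subseteq T$. Hence $X_U\subseteq S$ and $Y_U\subseteq T$, and no edge joins $R_{i-1}$ to $V\setminus R_i$. Every $(s,t)$-path therefore contains a path from $X_U$ to $Y_U$ in $G[U]$. So each cut of $\inst_U$ is an $(s,t)$-cut of $G$, and Lemma~\ref{lem:blocks}(d) gives $\lambda(\inst_U)\ge\lambda+1$.

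Suppose that Step~\ref{step:descend} is executed. Lemma~\ref{lem:restrict} applies to $\inst_U$. The blocks before $U$ contribute only $S$-edges, and those after $U$ only $T$-edges. So the output covers $Z$ whenever the call on $\inst_U$ does. By induction, the success probability is at least
\[
\frac{\lambda}{\lambda+1}\cdot\frac{\lambda+1}{k}\,(k!)^{-20}=\frac{\lambda}{k}\,(k!)^{-20}.
\]

\medskip\noindent
\textbf{Case 2: $Z$ is not inside a single block.}

\smallskip\noindent
\emph{The tile.} Call a window \emph{affected} if it contains an end of an edge of $Z$. At most $2k$ windows are affected. By Lemma~\ref{lem:blocks}(c), each edge of $Z$ lies inside one maximal run of consecutive affected windows. Fix a crossing edge $uv$ with $u\in S$ and $v\in T$, and let $U$ be the union of the run that contains it.

Let $W$ be an unaffected window before $U$. A path from $s$ to $u$ in $G-Z$ must visit $W$. As $W$ is connected and incident with no edge of $Z$, we get $N[W]\subseteq S$. Symmetrically, $N[W]\subseteq T$ for every unaffected window $W$ after $U$. This applies in particular to the windows next to $U$, so $X_U\subseteq S$ and $Y_U\subseteq T$. No vertex of $T$ lies before $U$, since its path to $t$ in $G-Z$ would visit the window just before $U$. Likewise, no vertex of $S$ lies after $U$. Hence no other run contains a crossing edge, and all crossing edges lie in $G[U]$.

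Consider the event that Step~\ref{step:divide} is executed, $U$ is a tile, $U$ is selected, and no other tile containing an affected window is selected. Its probability is at least
\begin{equation}\label{eq:tile}
\frac1k\cdot\frac1{(2k)^2}\cdot\frac1{2k}\Bigl(1-\frac1{2k}\Bigr)^{2k-1}\ \ge\ \frac1{24k^4}.
\end{equation}
We condition on this event. Selected tiles before $U$ then contribute only $S$-edges, and those after $U$ only $T$-edges. It remains to ensure that $L_U$ covers $Z$.

\smallskip\noindent
\emph{The split.} We claim that some split of $U$ has fewer than $k$ edges of $Z$ in each part. This is clear unless $G[U]$ contains $k$ edges of $Z$, that is, all of them. In that case let $V_i$ be the first block that contains an end of an edge of $Z$, and classify the edges of $Z$ by whether they have two, one or no ends in $R_i$. They do not all have two, as we are not in Case~1. They do not all have one, as $|\delta(R_i)|\le\lambda<k$. They do not all have none, by the choice of $i$. So at least two classes are nonempty, and one of the two splits given by $V_i$ puts them in different parts.

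Fix such a split $(F_1,F_2)$, and fix $k_1,k_2\ge1$ with $k_1+k_2=k$ and $|Z\cap F_j|\le k_j$ for $j=1,2$. The algorithm makes these choices for $U$ with probability at least $1/(8k^2)$.

\smallskip\noindent
\emph{The boundary.} Put $\beta=\binom{k}{k_1}$, and note that $\beta\ge k\ge2$. Since $S$ and $T$ are disjoint, Lemma~\ref{lem:boundary} gives
\[
|B\cap T|\le|B\setminus S|\le k_1
\qquad\text{and}\qquad
|B\cap S|\le|B\setminus T|\le k_2 .
\]
The number $\binom{x+y}{x}$ is nondecreasing in both $x$ and $y$. Hence $\binom{|B|}{|B\cap S|}\le\beta$ and $\binom{|B|}{|B\cap T|}\le\beta$. As $|B|\le\lambda<k$, the algorithm chooses $B_s=B\cap S$ and $B_t=B\cap T$ with probability at least $(k\beta)^{-2}$.

With these choices Lemma~\ref{lem:restrict} applies to both subinstances. So $L_U$ covers $Z$ if the two calls cover $Z\cap F_1$ and $Z\cap F_2$, respectively. By induction this happens with probability at least
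\[
k^{-2}\,(k_1!\,k_2!)^{-20}=k^{-2}\,\beta^{20}\,(k!)^{-20}.
\]
Together with \eqref{eq:tile}, the success probability is at least
\[
\frac1{24k^4}\cdot\frac1{8k^2}\cdot\frac1{k^2\beta^2}\cdot\frac{\beta^{20}}{k^2}\,(k!)^{-20}
=\frac{\beta^{18}}{192\,k^{10}}\,(k!)^{-20}
\ \ge\ \frac{k^8}{192}\,(k!)^{-20}\ \ge\ (k!)^{-20}.\qedhere
\]
\end{proof}

\subsection{Efficient implementation and final proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
The probability bound follows from Lemma~\ref{lem:prob} and $k\le k!$.

Step~\ref{step:base}, and likewise each test in Step~\ref{step:descend}, needs at most $k+1$ augmenting-path searches. It thus takes time $\Oh(k)$ times the size of its instance. A call that reaches Step~\ref{step:blocks} works on a connected graph with some number $m\ge1$ of edges. It creates $\Oh(m)$ subinstances of total size $\Oh(m)$. With chains stored as linked lists, its own work together with Step~\ref{step:base} of its children takes time $\Oh(km)$.

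Along a branch of the recursion, no pair of budget and flow value repeats. So at most $k^2$ calls on the branch reach Step~\ref{step:blocks}. Calls at the same depth have disjoint edge sets. The total time is therefore $\Oh(k^3(|V(G)|+|E(G)|))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:chains} to $(G,\{s\},\{t\})$ and $k$, and choose $\lambda^*$ of the $k$ chains uniformly at random. For each chosen chain $(u_1v_1,\dots,u_rv_r)$, add to $A$ new edges
\[
su_1,\quad v_1u_2,\quad\dots,\quad v_{r-1}u_r,\quad v_rt,
\]
omitting loops. For an empty chain add one new edge $st$. This turns the chosen chains into $\lambda^*$ edge-disjoint walks from $s$ to $t$ in $G+A$. Shorten each walk to a path to obtain $\widehat\flow$. These steps take time $\Oh(|V|+|E|+k)$.

Let $Z$ be as in the theorem. Its crossing edges are those of $Z_{s,t}$. If the list covers $Z$, then it has exactly $\lambda^*$ good chains, one for each crossing edge. We choose precisely these with probability $1/\binom{k}{\lambda^*}\ge1/k!$. So both events occur with probability at least $(k!)^{-22}$.

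Suppose that they do. Then each edge of $A$ has both ends in $S$ or both ends in $T$, which gives (i). In particular, $Z$ is still an $(s,t)$-cut in $G+A$. Each walk has exactly one edge in $Z$, namely its crossing edge, and the path obtained from it must keep that edge. This gives (ii).
\end{proof}

\end{document}
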